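\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Factorization with the optimal number of terms]{Factorization in generalized Hardy spaces of closed forms with the optimal number of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Feuto, Grellier and Ky proved that every closed form with coefficients in $\Hs^{\log}(\R^n)$ is an infinite sum of wedge products of a closed form in $\Hs^1$ by a closed form in $BMO$. We prove a version of this theorem with $N$ products, for each $N$ from an algebraic threshold $N_0$ up to $\infty$, with a constant independent of $N$ and the optimal Musielak-Orlicz function. For finite $N$ the resulting space is $\Hs^{\sqrt{\log}}$. We show, in all dimensions and degrees, that $N_0$ is exactly the number of products needed to factor it. In particular, every element of $\Hs^{\sqrt{\log}}(\R^n)$, $n\ge2$, is a sum of two div-curl products, and one does not suffice. It is a single wedge product of closed forms of degrees $\ell$ and $n-\ell$ when $3\le\ell\le n-2$.
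\end{abstract}
\maketitle

\section{Introduction}

To a growth function $\wp(x,t)$ corresponds the Hardy space $\Hs^\wp(\R^n)$ of Ky \cite{Ky}, whose elements are the tempered distributions with maximal function in the Musielak-Orlicz space $L^\wp(\R^n)$. The choice
\[
\theta(x,t):=\frac{t}{\log(e+|x|)+\log(e+t)}
\]
gives $\Hs^{\log}$. Products of a function in $\Hs^1$ by a function in $BMO$ were defined as distributions in \cite{BIJZ}, and they lie in $L^1+\Hs^{\log}$ by \cite{BGK}. Since constants matter in such products, $BMO$ is normed by $\|v\|_{BMO^+}:=\|v\|_{BMO}+\int_{(0,1)^n}|v|$.

Let $\ell,m\ge1$ with $\ell+m\le n$, and let the index $d$ indicate closed forms. By a \emph{product} we mean $u\wedge v$ with $u\in\Hs^1_d(\R^n,\Lambda^\ell)$ and $v\in BMO_d(\R^n,\Lambda^m)$. Bonami, Feuto, Grellier and Ky \cite{BFGK} showed that products belong to $\Hs^{\log}_d(\R^n,\Lambda^{\ell+m})$, and that every element of this space is an infinite sum of products, with control of the norms. These are endpoint versions of results of Coifman, Lions, Meyer and Semmes \cite{CLMS} and of Lou and McIntosh \cite{LM}.

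We ask how many terms are needed. On the line, where there is no differential constraint, two suffice for $\Hs^{\log}$ \cite{BK}. With constraints the question is more delicate. For example, Suragan \cite{Su} has just shown that a function in $\Hs^1$ need not be a single Jacobian of a $\dot W^{1,n}$ map. For $1\le N\le\infty$, put
\[
\pi_N(f):=\inf\Big\{\sum_{\nu=1}^N\|u_\nu\|_{\Hs^1}\|v_\nu\|_{BMO^+}\;:\;f=\sum_{\nu=1}^N u_\nu\wedge v_\nu\Big\},
\]
the infimum being taken over sums of products, with $\inf\emptyset=\infty$.

Our answer involves two objects. The first is the family of growth functions
\[
\theta_N(x,t):=\frac{t}{\log(e+|x|)+\sigma_N(t)},\qquad
\sigma_N(t):=\sqrt{\log(e+t)\log(e+\min(t,N))},
\]
for $0\le N\le\infty$. We have $\theta_\infty=\theta$, while $\sigma_0(t)=\sqrt{\log(e+t)}$. We write $\Hs^{\sqrt{\log}}:=\Hs^{\theta_0}$. As a set, this is $\Hs^{\theta_N}$ for every finite $N$.

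The second is algebraic. Call a tuple $\omega_1,\dots,\omega_N\in\Lambda^m$ of constant forms \emph{elliptic} if
\begin{equation}\label{ell}
\sum_{\nu=1}^N\xi\wedge\Lambda^{\ell-1}\wedge\omega_\nu=\xi\wedge\Lambda^{\ell+m-1}\qquad\text{for all }\xi\in\Lambda^1\setminus\{0\}.
\end{equation}
Let $N_0=N_0(n,\ell,m)\le\binom nm$ be the least length of an elliptic tuple. When $\ell+m=n$, so that products are scalar distributions, one finds
\begin{equation}\label{table}
N_0=\begin{cases} n&\text{if }\ell=1,\\ 2&\text{if $m=1$, or if $\ell=2$ and $n$ is odd},\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $N_0\le N\le\infty$. Every $f\in\Hs^{\theta_N}_d(\R^n,\Lambda^{\ell+m})$ is a sum of $N$ products, and
\[
\pi_N(f)\le C\|f\|_{\Hs^{\theta_N}},
\]
where $C$ depends only on $n$. In particular, every closed $(\ell+m)$-form in $\Hs^{\sqrt{\log}}$ is a sum of $N_0$ products.
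\end{thm}

The quasi-norms are those given by the area function, see Section \ref{growth}. The case $N=\infty$ is the weak factorization theorem of \cite{BFGK}. Neither the threshold nor the growth functions can be improved. Write $\wp(E,t):=\int_E\wp(x,t)\,dx$.

\begin{thm}\label{sharp}
{\rm(i)} Some $f\in\Hs^{\sqrt{\log}}_d(\R^n,\Lambda^{\ell+m})$ is not a sum of fewer than $N_0$ products.

{\rm(ii)} Let $\wp$ be a growth function such that $\pi_N(f)\le B\|f\|_{\Hs^\wp}$ on $\Hs^\wp_d(\R^n,\Lambda^{\ell+m})$. Then
\begin{equation}\label{nec}
\theta_N(Q,t)\le C\wp(Q,t)\qquad\text{for all unit cubes $Q$ and all $t>0$},
\end{equation}
where $C$ depends only on $n$, $B$ and the structural constants of $\wp$.

{\rm(iii)} If every element of $\Hs^\wp_d(\R^n,\Lambda^{\ell+m})$ is a finite sum of products, then \eqref{nec} holds with $N=0$ and some $C$. In particular, infinite sums are necessary for $\Hs^{\log}_d$.
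\end{thm}

\begin{remark}
In {\rm(ii)} and {\rm(iii)} the comparison is among growth functions, in the sense of \eqref{nec}. We do not claim that every finite sum of products lies in $\Hs^{\sqrt{\log}}$.
\end{remark}

In \cite{BFGK} each atom receives its own $BMO$ factors. Here the same factors must serve for all atoms, so they have to be large wherever $f$ is large. When $N=N_0$, we must also keep them elliptic at every point and every scale, because no term is left to absorb errors. We take $v_\nu=V^*\omega_\nu$, where $V:\R^n\to\R^n$ is a random map which expands in all directions on the level sets of $f$. The construction of $V$ is the main point of the paper.

Several ingredients are borrowed. We add oscillations in stages, as in Nash \cite{Na}. We correct them by vector fields obtained from a weak type inequality by duality, a device of Uy \cite{Uy} and of Davie and \O ksendal \cite{DO}; see \cite{DM} for related fields adapted to singular measures. Theorem \ref{sharp}(ii) relies on the martingale approach to laws of the iterated logarithm for Bloch and Zygmund functions, see \cite{Ma,DLN}.

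Section 2 collects prerequisites, and $V$ is built in Section 3. The two theorems are proved in Sections 4 and 5.

Unless stated otherwise, the constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $n$. A cube $Q$ has center $x_Q$ and side $r_Q$. We write $\av g_Q$ for the mean of $g$ on $Q$, and $\|g\|_{p,Q}:=\av{|g|^p}_Q^{1/p}$. We put $L(x):=\log(e+|x|)$ and $L_Q:=\sup_QL$. The uncentered maximal operator over cubes is $\mathcal M$.

\section{Prerequisites and closed atoms}

\subsection{Growth functions and Hardy spaces}\label{growth}
A growth function is an Orlicz function of $t$ for each $x$, satisfies $\wp(x,st)\le C\max(s^p,s)\wp(x,t)$ for some $p\in(0,1]$, and is an $A_q$ weight in $x$, uniformly in $t$, for some $q\in(1,\infty)$. We call $p,q,C$ and the $A_q$ bound its structural constants. The functions $\theta_N$ are uniformly in $A_1$. Moreover $\theta_N/t$ decreases and $\theta_N/\sqrt t$ increases with $t$. So their structural constants do not depend on $N$.

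Fix a real radial $\phi\in\mathcal C_c^\infty(\{|x|<1/(2\sqrt n)\})$ such that $\varphi:=\Delta\phi$ satisfies $\int_0^\infty\hat\varphi(t\xi)^2\,dt/t=1$ for $\xi\ne0$. With $\varphi_t:=t^{-n}\varphi(\cdot/t)$, let
\[
Sf(x):=\Big(\iint_{|y-x|<t}|f*\varphi_t(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\]
We take $\varphi$ with enough vanishing moments in terms of $n,p,q$; one choice serves for all $\theta_N$. By \cite{HYY}, $f\in\Hs^\wp$ if and only if $f$ vanishes weakly at infinity and $Sf\in L^\wp$, and
\[
\|f\|_{\Hs^\wp}:=\inf\Big\{\lambda>0:\int\wp(x,Sf/\lambda)\,dx\le1\Big\}
\]
is equivalent to the maximal quasi-norm. For such $f$ one has $f=\int_0^\infty f*\varphi_t*\varphi_t\,dt/t$ in $\mathcal S'$. The space $\Hs^\wp$ is complete and embeds continuously in $\mathcal S'$ \cite{Ky}.

The action of $u\wedge v$ on a test form $\Theta\in\mathcal C_c^\infty$ is defined by multiplying $v$ by $\Theta$ and using the $\Hs^1$--$BMO$ duality. It is bounded by $C_\Theta\|u\|_{\Hs^1}\|v\|_{BMO^+}$ \cite{BIJZ}. We shall also use the elementary bound
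\begin{equation}\label{osc}
\|\Theta-\av\Theta_Q\|_{2,Q}\le\frac{C_\Theta}{L_Q+|\log r_Q|}.
\end{equation}
The formal adjoint of $d$ is $d^*$, so that $dd^*+d^*d=-\Delta$.

\subsection{Atomic decomposition}
We need a form of the atomic decomposition of \cite{LM,BFGK} in which the coefficients are controlled pointwise. The argument is that of \cite{CF}.

\begin{lem}\label{atoms}
Let $f\in\Hs^{\log}_d(\R^n,\Lambda^{\ell+m})$. There are a countable family of cubes $Q$, numbers $t_Q>0$, sets $E_Q\subset Q$ with $|E_Q|\ge3^{-n}|Q|/2$, and forms $\beta_Q\in W^{1,2}(\R^n)$ supported in $Q$, such that
\[
f=\sum_Qd\beta_Q\ \text{ in }\mathcal D',\qquad \|\nabla\beta_Q\|_{2,Q}\lesssim t_Q,\qquad\sum_Qt_Q\one_{E_Q}\le2Sf .
\]
\end{lem}

\begin{proof}
Assume $\|f\|_{\Hs^{\log}}\le1$. Let $F_t:=f*\varphi_t$ and $O_i:=\{Sf>2^i\}$. Let $\mathcal R_i$ be the set of dyadic cubes $R$ with $|R\cap O_i|>|R|/2\ge|R\cap O_{i+1}|$. The boxes $R^+:=R\times(\sqrt n\,r_R,2\sqrt n\,r_R]$ tile $\R^{n+1}_+$. If $F\not\equiv0$ on $R^+$, then $R$ lies in exactly one $\mathcal R_i$. Since $\theta(O_i,2^i)\le1$, each cube of $\mathcal R_i$ lies in a maximal one.

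For a maximal $R_0\in\mathcal R_i$, put $Q:=3R_0$, $t_Q:=2^i$ and $E_Q:=R_0\cap O_i$. The last inequality of the lemma is then clear. Let $\Sigma_Q$ be the union of the $R^+$ with $R\in\mathcal R_i$, $R\subset R_0$. Then
\[
\iint_{\Sigma_Q}|F|^2\frac{dy\,dt}t\lesssim\int_{R_0\setminus O_{i+1}}(Sf)^2\lesssim t_Q^2|Q|.
\]
The form $\beta_Q:=-\int_0^\infty t^2d^*\big((F\one_{\Sigma_Q})_t*\phi_t\big)\,dt/t$ is supported in $Q$, and Plancherel's theorem gives the bound on its gradient.

As $F_t$ is closed, $F_t*\varphi_t=-t^2dd^*(F_t*\phi_t)$. So $\langle f,\Theta\rangle$ is the improper integral of $F\cdot G$ with respect to $dy\,dt/t$, where $G_t:=-t^2dd^*(\Theta*\phi_t)$. It remains to see that this integral converges absolutely. On $\Sigma_Q$ we may replace $\Theta$ by $(\Theta-\av\Theta_Q)\one_Q$. Plancherel's theorem and \eqref{osc} then give
\[
\iint_{\Sigma_Q}|F||G|\frac{dy\,dt}t\le\frac{C_\Theta\, t_Q|Q|}{L_Q+|\log r_Q|}\le C'_\Theta\,\theta(E_Q,t_Q).
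\]
Here we used that $\theta(E_Q,t_Q)\le1$ forces $\log(e+t_Q)\lesssim L_Q+|\log r_Q|$. Finally, $\sum_Q\theta(E_Q,t_Q)\le\sum_i\theta(O_i,2^i)\lesssim1$.
\end{proof}

\subsection{Level sets}\label{levels}
Fix $f$ with $\|f\|_{\Hs^{\theta_N}}\le1$, and a large constant $K=K(n)$. The function $g:=(Sf)^{1/2}/L$ satisfies $g\lesssim1+\theta(\cdot,Sf)$. So its means on cubes of side at least $1$ are bounded. Put $\Omega_0:=\R^n$, $\rho_0:=1$, and
\[
\Omega_j:=\{\mathcal Mg>K^j\},\quad\rho_j:=\dist(\cdot,\Omega_j^c)\quad(j\ge1),\qquad b:=\sum_{j\ge0}\one_{\Omega_j}.
\]
Suppose that $Q$ meets $\Omega_j^c$, or that $j=0$ and $r_Q\ge1$. The weak type inequality, applied to $g\one_{3Q}$, gives $|Q\cap\Omega_{j+i}|\lesssim K^{-i}|Q|$. In particular
\begin{equation}\label{rho}
\rho_{j+1}\le CK^{-1/n}\rho_j\le\rho_j/4 .
\end{equation}
If $r_Q\le1$, let $j(Q)$ be the largest $j$ with $3Q\subset\Omega_j$. Otherwise let $j(Q):=0$. Then $j(Q)\lesssim1+|\log r_Q|$ and
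\begin{equation}\label{JN}
|\{x\in Q:b(x)>j(Q)+1+i\}|\lesssim K^{-i}|Q|\qquad(i\ge0).
\end{equation}
Since $g\le K^b$ a.e., we have $\log(e+Sf)\lesssim L+b$. Hence
\begin{equation}\label{weighted}
\int_{\R^n}\frac{Sf}{L+\sqrt{b\min(b,\log(e+N))}}\,dx\lesssim\int_{\R^n}\theta_N(x,Sf)\,dx\le1 .
\end{equation}

Let $\mathcal W_0$ be the grid of unit cubes. For $j\ge1$ let $\mathcal W_j$ be a Whitney decomposition of $\Omega_j$ such that $\rho_j\sim r_P$ on $3P$ for $P\in\mathcal W_j$. For fixed $j$ the cubes $3P$ have bounded overlap, and
\begin{equation}\label{small}
|3P\cap\Omega_{j+1}|\le C|P|/K,
\end{equation}
with $C$ independent of $K$. Let $\chi_P$ be a standard cutoff, equal to $1$ on $\frac32P$ and supported in $2P$. Finally, for a large constant $\lambda_0$, let
\[
\lambda(x):=\lambda_0+\log\sqrt{1+|x|^2}.
\]

\section{Construction of an expanding map}

We keep the notation of Section \ref{levels}. Fix an integer $s=s(n)\ge n$, to be specified in Section 4. For an invertible matrix $A$, with Hilbert--Schmidt norm $|A|$, put
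\[
\kappa(A):=|A|^2|A^{-1}|^2,\qquad w(A):=\kappa(A)^s|A|^{-m}.
\]
The pull-back of a form $\omega$ by $A$ is $A^*\omega$.

\begin{prop}\label{map}
Let $0<\eta<1$. There is a random map $V\in W^{1,n}_{\rm loc}(\R^n,\R^n)$ whose Jacobian matrix $A=\nabla V$ is invertible a.e. and satisfies
\begin{equation}\label{P1}
\E\,w(A(x))\lesssim\big(L(x)+\sqrt{b(x)}\big)^{-1}\quad\text{a.e.}
\end{equation}
Moreover, for each realization and each cube $Q$, there is an invertible matrix $A_Q$ such that, with $w_Q:=w(A_Q)$,
\begin{gather}
\|w(A)-w_Q\|_{3,Q}\le\eta\,w_Q,\label{P2}\\
\|A^*\omega-A_Q^*\omega\|_{6,Q}\le\min(C,\eta/w_Q)\,|\omega|\qquad(\omega\in\Lambda^m),\label{P3}\\
1/w_Q\le|A_Q|^m\le C_\eta(L_Q+|\log r_Q|).\label{P4}
\end{gather}
\end{prop}

\subsection{Vector fields with large divergence on a small set}

\begin{lem}\label{field}
Let $E\subset\R^n$ be open with $|E|\le1/2$. There is a Lipschitz field $U$ with $|U|+|\nabla U|\le C_*=C_*(n)$, which is smooth in $E$ and satisfies there
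\[
\Div U\ge3/4,\qquad|\nabla^2U|\le C_*/\dist(\cdot,E^c).
\]
\end{lem}

\begin{proof}
Consider the pairs $(F,G)$ of an integrable matrix field and an integrable vector field such that $\Div F+G=\nabla h$ for some $h\in L^1$ vanishing outside $E$. Such an $h$ is unique. We claim that
\begin{equation}\label{dual}
\Big|\int h\Big|\lesssim\|F\|_1+\|G\|_1 .
\end{equation}
Let $\bar h:=h*k$, where $k\in\mathcal S$ and $\hat k=1$ near $0$. Then $\|\nabla\bar h\|_1\lesssim\|F\|_1+\|G\|_1$. Since $\Delta h=\Div\Div F+\Div G$, the function $h-\bar h$ is obtained from $(F,G)$ by multipliers of class $S^0$. These are of weak type $(1,1)$, and their kernels decrease rapidly. Mollifying $F$ and $G$ and passing to the limit, we get
\[
\sum_{Q\in\mathcal W_0}\|h-\bar h\|_{L^{1,\infty}(Q)}\lesssim\|F\|_1+\|G\|_1 .
\]
Now $h=0$ on at least half of each $Q\in\mathcal W_0$. By Poincar\'e's inequality,
\[
|\av{\bar h}_Q|\lesssim\|\nabla\bar h\|_{L^1(Q)}+\|h-\bar h\|_{L^{1,\infty}(Q)}.
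\]
Summing over $Q$ proves \eqref{dual}.

By the Hahn--Banach theorem there are $J,U_0\in L^\infty$, of norm $O(1)$, with $\int h=\int(J\cdot F-U_0\cdot G)$ for all such pairs. Taking $F\in\mathcal C_c^\infty$ and $G=-\Div F$ gives $J=\nabla U_0$. Taking $F=h\,\mathrm{Id}$ and $G=0$ gives $\Div U_0=1$ a.e. on $E$.

Let $(\psi_i)$ be a Whitney partition of unity of $E$, with scales $r_i$, and let $\varrho$ be a mollifier. Put $U:=U_0+\sum_i\psi_i\,(U_0*\varrho_{cr_i}-U_0)$. On $E$ we have $U=\sum_i\psi_i\,(U_0*\varrho_{cr_i})$ and $\Div U=1+O(c)$. A small $c=c(n)$ gives all the assertions.
\end{proof}

\subsection{A Lyapunov function}
Let $p:=16s^2$. For $A$ invertible and $T\ge1$, define
\begin{gather*}
X:=T^{-1/m}|A|^2,\qquad Y:=T^{1/m}|A^{-1}|^2,\\
Z:=X^p+\big(T^{-1/(4s)}XY\big)^p,\qquad\Phi(A,T):=Y^s(1+Z).
\end{gather*}
The quantity $Z$ decreases with $T$, and $T\partial_T\log\Phi\le s-4sZ/(1+Z)$. Thus
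\begin{equation}\label{time}
T\partial_T\log\Phi\le s\ \text{ always},\qquad T\partial_T\log\Phi\le-s\ \text{ if }Z\ge1 .
\end{equation}
The derivatives of $\log\Phi(A(\mathrm{Id}+H),T)$ in $H$ and $\log T$, of each positive order, are bounded for $|H|\le1/2$, uniformly in $(A,T)$. Define a linear form $\mathcal L$ and a quadratic form $\mathcal Q$, depending on $(A,T)$, by
\[
\Phi(A(\mathrm{Id}+H),T)=\Phi(A,T)\big(1+\mathcal L(H)+\mathcal Q(H)+O(|H|^3)\big).
\]
We use the convention $(x\otimes y)_{ik}=x_iy_k$.

\begin{lem}\label{alg}
There are $\delta\in(0,1)$ and $Y_0\ge1$ with the following property. Let $Z\le2$, $Y\ge Y_0$ and $T\ge Y_0^{4s}$. Use an orthonormal basis $(e_i)$ of eigenvectors of $A^tA$, ordered by increasing eigenvalue. There are a set of indices $I\ni1$ and numbers $c_i=O(1/\delta)$, $i\in I$, such that the following holds. Let $G$ be a matrix with rows $G_i$, such that
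\[
\tr G\ge3/4,\qquad|G_k|\le C_*\ \text{ and }\ |G_{ki}|\le C_*\delta\quad(k\notin I,\ i\in I).
\]
Then $H_0:=\sum_{i\in I}c_i\,e_i\otimes G_i$ and $H_k:=\frac1ne_k\otimes e_1-e_1\otimes G_k$ satisfy
\[
\mathcal L(H_0)+\sum_{k\notin I}\mathcal Q(H_k)\le-\frac1{4n}.
\]
\end{lem}

\begin{proof}
Let $a_1\le\dots\le a_n$ be the eigenvalues of $T^{-1/m}A^tA$. View $\Phi$ as a polynomial in $X,Y$, and put $\alpha_i:=a_i\Phi_X/\Phi$, $\beta_i:=a_i^{-1}\Phi_Y/\Phi$. These numbers are nonnegative and bounded, and $\beta_1\ge s/n\ge1$. When $A$ is replaced by $A(\mathrm{Id}+H)$, the increments of $X$ and $Y$ are, to second order,
\[
\sum_ia_i\big(2H_{ii}+|H^te_i|^2\big),\qquad\sum_ia_i^{-1}\big(-2H_{ii}+|He_i|^2+2(H^2)_{ii}\big).
\]
The coefficients of $\Phi$ are nonnegative. So its Hessian, evaluated at an increment $(\dot X,\dot Y)$, is at most $C(\Phi_X\dot X^2/X+\Phi_Y\dot Y^2/Y)$. By the Cauchy--Schwarz inequality,
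\begin{align*}
\mathcal L(H)&=2\sum_i(\alpha_i-\beta_i)H_{ii},\\
\mathcal Q(H)&\le\sum_i\Big(\alpha_i|H^te_i|^2+\beta_i|He_i|^2+2\beta_i(H^2)_{ii}+C(\alpha_i+\beta_i)H_{ii}^2\Big).
\end{align*}

Let $I:=\{i:\alpha_i+\beta_i\ge\delta\}$. For $k\notin I$, the only nonzero rows of $H_k$ are rows $1$ and $k$, and $\alpha_1\le\alpha_k\le\delta$. Also $\beta_iG_{ki}^2=O(\delta)$ for every $i$, and $(H_k^2)_{11}=G_{k1}^2-G_{kk}/n$. Therefore
\[
\mathcal Q(H_k)\le\beta_1\Big(\frac1{n^2}-\frac2nG_{kk}\Big)+O(\delta).
\]
Since $Z\le2$, we have
\[
\alpha_i\beta_i=\frac{\Phi_X\Phi_Y}{\Phi^2}\lesssim\frac Z{XY}\lesssim\frac1Y+T^{-1/(4s)}\le\frac2{Y_0}.
\]
For $Y_0$ large in terms of $\delta$, this gives $|\beta_i-\alpha_i|\ge\delta/2$ on $I$. Take $c_i:=\beta_1/(n(\beta_i-\alpha_i))$, so that $\mathcal L(H_0)=-\frac2n\beta_1\sum_{i\in I}G_{ii}$. The total is at most $\frac1n\beta_1(1-2\tr G)+O(\delta)\le-\frac1{2n}+O(\delta)$. It remains to choose $\delta$ small.
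\end{proof}

\subsection{Proof of Proposition \ref{map}}
After $\delta$ and $Y_0$, we choose large constants $\mu$, $K$, $\lambda_0$, in this order. Only $\lambda_0$ depends on $\eta$, and no implicit constant depends on $\lambda_0$.

\smallskip
\emph{Step 1: the construction.} Let $T_j:=\lambda^2+j$. We build locally Lipschitz maps $V_j$, smooth in $\Omega_j$, such that $A_j:=\nabla V_j$ is invertible and
\begin{equation}\label{ind}
|A_j^{-1}\partial_iA_j|\le C_1T_j^{-1/2}/\rho_j\quad\text{on }\Omega_j,\qquad1\le i\le n.
\end{equation}
We start with $V_0(x):=\lambda(x)^{1/m}x$. Then $A_0=\lambda^{1/m}(\mathrm{Id}+O(1/\lambda))$ and \eqref{ind} holds.

Suppose that $V_j$ is given. For $P\in\mathcal W_j$ let $B_P:=A_j(x_P)$. Call $P$ \emph{active} if $Z\le2$ and $Y\ge Y_0$ at $(B_P,T_j(x_P))$. For such $P$, apply Lemma \ref{alg}. Use coordinates centered at $x_P$, with axes $e_i$ and unit of length $r_P$. Let $\Gamma$ be diagonal, with entries $\mu^2$ on $I$ and $\mu^2/\delta$ off $I$. By \eqref{small}, the set $\Gamma(\Omega_{j+1}\cap\operatorname{int}3P)$ has measure at most $1/2$ when $K$ is large. Let $\tilde U$ be the field given by Lemma \ref{field} for this set, and let $U(x):=\Gamma^{-1}\tilde U(\Gamma x)$. Then $|U|\lesssim\mu^{-2}$ and $|\nabla U|\lesssim1/\delta$. At each point of $2P\cap\Omega_{j+1}$, the matrix $G=\nabla U$ satisfies the assumptions of Lemma \ref{alg}.

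For $k\notin I$, let $\vartheta_k$ be uniformly distributed in $\{0,\frac\pi2,\pi,\frac{3\pi}2\}$, independently for all $j,P,k$. With $\varepsilon_P^2:=8ns/T_j(x_P)$, put
\begin{multline*}
W_P:=\varepsilon_P^2\chi_P^2\sum_{i\in I}c_iU_ie_i\\
+\sqrt2\,\varepsilon_P\chi_P\sum_{k\notin I}\Big(\frac{\sin(\mu x_1+\vartheta_k)}{n\mu}\,e_k-\cos(\mu x_1+\vartheta_k)\,U_ke_1\Big).
\end{multline*}
Then
\begin{multline}\label{DW}
\nabla W_P=\varepsilon_P^2\big(\chi_P^2H_0+O(1/\mu)\big)\\
+\sqrt2\,\varepsilon_P\sum_{k\notin I}\big(\chi_P\cos(\mu x_1+\vartheta_k)H_k+O(1/\mu)\big),
\end{multline}
with constants independent of $\mu$. Given $V_j$, the terms of the last sum are independent and have mean zero. We return to the original coordinates in both source and target, which preserves the size of $\nabla W_P$, and set
\[
V_{j+1}:=V_j+\sum_{P\text{ active}}B_PW_P .
\]
Each $B_P$ takes finitely many values, so there is no difficulty of measurability.

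By \eqref{ind}, $A_j^{-1}B_P=\mathrm{Id}+O(C_1T_j^{-1/2})$ on $2P$. We also have $|\nabla W_P|\lesssim T_j^{-1/2}$, and $|\nabla^2W_P|\lesssim T_j^{-1/2}/\rho_{j+1}$ on $\Omega_{j+1}$. These last constants do not depend on $C_1$. So, for $\lambda_0$ large,
\begin{equation}\label{step}
A_{j+1}=A_j(\mathrm{Id}+H),\qquad H=\sum_PA_j^{-1}B_P\nabla W_P=O(T_j^{-1/2})\one_{\Omega_j}.
\end{equation}
By \eqref{rho}, the bound \eqref{ind} holds at rank $j+1$ with the constant $2(C_1/4+C)$. This closes the induction if $C_1\ge4C$.

Write $Z_j$ and $\Phi_j$ for the values at $(A_j(x),T_j(x))$. If $x\in2P$ for an active $P$, then $Z_{j+1}\le3$. Otherwise $Z_{j+1}\le Z_j$. As $Z_0\lesssim1$, we get $Z_j\lesssim1$, that is,
\begin{equation}\label{sure}
|A_j|^m\lesssim T_j^{1/2},\qquad\kappa(A_j)^s\lesssim T_j^{1/4}.
\end{equation}
For a.e. $x$, the sequence $A_j(x)$ is constant from $j=b(x)$ on. By \eqref{sure} and \eqref{JN}, it converges in $L^n_{\rm loc}$ to a gradient $A=\nabla V$.

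\smallskip
\emph{Step 2: the expectation.} Fix $x\in\Omega_{j+1}$. If $x\in2P$, the forms $\mathcal L,\mathcal Q$ at $(A_j(x),T_j(x))$ differ by $O(1/\lambda_0)$ from those at $(B_P,T_j(x_P))$. Expand $\Phi_{j+1}$ using \eqref{step} and \eqref{DW}, and take the expectation given $V_j$. The terms of order $T_j^{-1/2}$ vanish, as do products of two different random terms. Since $\E\,2\cos^2(\mu x_1+\vartheta_k)=1$, Lemma \ref{alg} gives
\[
\frac{\E(\Phi_{j+1}\mid V_j)}{\Phi_j}\le1+\frac1{T_j}\Big(T\partial_T\log\Phi-2s\sum_{P\text{ active}}\chi_P(x)^2+\frac C\mu+\frac{C_\mu}{\lambda_0}\Big).
\]
We choose $\mu$ and $\lambda_0$ so that the last two terms add up to at most $1/2$.

If $Z_j\ge1$, the parenthesis is at most $-1/2$ by \eqref{time}. If $Z_j<1$ and $Y\ge2Y_0$, the cube containing $x$ is active, and the same bound holds. In the remaining case $\Phi_j\lesssim1$. In all cases,
\[
\E(\Phi_{j+1}\mid V_j)\le\Big(1-\frac1{2T_j}\Big)\Phi_j+\frac C{T_j}.
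\]
As $\Phi_0\lesssim1$, induction gives $\E\,\Phi_j\lesssim1$ on $\Omega_j$. For $j=b(x)-1$, \eqref{step} and \eqref{sure} yield
\[
w(A(x))\lesssim w(A_j(x))=T_j^{-1/2}X^{s-m/2}Y^s\lesssim T_j^{-1/2}\Phi_j .
\]
This proves \eqref{P1}.

\smallskip
\emph{Step 3: estimates on cubes.} If $r_Q\le1$, let $A_Q:=A_{j(Q)}(x_Q)$ and $T_Q:=T_{j(Q)}(x_Q)$. Otherwise let $A_Q:=\av\lambda_Q^{1/m}\,\mathrm{Id}$ and $T_Q:=\av\lambda_Q^2$. In both cases $(A_Q,T_Q)$ satisfies \eqref{sure}, which gives \eqref{P4}.

By \eqref{ind} and \eqref{step}, we have $|(A_Q^{-1}A)^{\pm1}-\mathrm{Id}|\lesssim\gamma e^{C\gamma}$ on $Q$, where, respectively,
\[
\gamma=\frac{b-j(Q)}{T_Q^{1/2}},\qquad\gamma=\frac{b+|\lambda-\av\lambda_Q|}{\min(\lambda,\av\lambda_Q)} .
\]
Both denominators are at least $\lambda_0$. The second is also at least $T_Q^{1/2}/(1+|\lambda-\av\lambda_Q|)$. Fix $r<\infty$. By \eqref{JN} and the John--Nirenberg inequality for $\lambda$, we obtain, for $\lambda_0$ large,
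\[
\|(A_Q^{-1}A)^{\pm1}-\mathrm{Id}\|_{r,Q}\le C_rT_Q^{-1/2}.
\]
With $r=r(n,s)$ large, it follows that
\[
\|w(A)-w_Q\|_{3,Q}\lesssim w_QT_Q^{-1/2},\qquad\|A^*\omega-A_Q^*\omega\|_{6,Q}\lesssim|A_Q|^mT_Q^{-1/2}|\omega|.
\]
By \eqref{sure}, $|A_Q|^mT_Q^{-1/2}\lesssim\min(1,T_Q^{-1/4}/w_Q)$. Since $T_Q\ge\lambda_0^2$, we get \eqref{P2} and \eqref{P3}. \qed

\section{Factorization}

We now prove Theorem \ref{main}. Let $M:=\binom nm$ and $\|f\|_{\Hs^{\theta_N}}\le1$.

\subsection{Proof in the case I: $N_0\le N<4M$}
We use only $N_0$ products. Fix an elliptic tuple $(\omega_\nu)$ of this length. The map $(\alpha_\nu)\mapsto\xi\wedge\sum\alpha_\nu\wedge\omega_\nu$ has constant rank by \eqref{ell}. Its pseudo-inverse provides smooth even symbols $\mathfrak m_\nu(\xi)$, homogeneous of degree $0$, such that
\[
\xi\wedge\beta=\sum_\nu\xi\wedge\mathfrak m_\nu(\xi)\beta\wedge\omega_\nu\qquad(\beta\in\Lambda^{\ell+m-1}).
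\]
For $B$ invertible, the symbols $B^*\mathfrak m_\nu((B^{-1})^*\xi)(B^{-1})^*$ do the same for the tuple $(B^*\omega_\nu)$. They are homogeneous of degree $-m$ in $B$. By the chain rule, their derivatives of order at most $n+3$ on the unit sphere are $O(\kappa(B)^s|B|^{-m})$ for some $s=s(n)\ge n$. This fixes $s$.

Apply Proposition \ref{map} with a small $\eta=\eta(n)$, and write $w$ for the function $w(A)$. By \eqref{P1} and \eqref{weighted}, some realization satisfies
\begin{equation}\label{good}
\int Sf\cdot w\lesssim1 .
\end{equation}
The forms $v_\nu:=V^*\omega_\nu$ are closed, because $V\in W^{1,n}_{\rm loc}$. By \eqref{P3} and \eqref{P4}, $\|v_\nu\|_{BMO^+}\le C_\eta$.

Define the \emph{cost} of $d\beta$, for $\beta\in W^{1,2}$ supported in a given cube $Q$, as $w_Q|Q|\,\|\nabla\beta\|_{2,Q}$. By \eqref{osc} and \eqref{P4}, $|\langle d\beta,\Theta\rangle|$ is at most $C_{\Theta,\eta}$ times the cost. For $\eta$ small, \eqref{P2} gives
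\[
w_{2Q}\le\tfrac32w_Q,\qquad w_Q|Q|\lesssim\int_Ew\quad\text{if }E\subset Q,\ |E|\ge3^{-n}|Q|/2 .
\]
So Lemma \ref{atoms} decomposes any $e\in\Hs^{\log}_d$ with total cost $\lesssim\int Se\cdot w$. If $e\in L^{3/2}$ has mean zero and is supported in a cube $R$, then
\begin{equation}\label{Se}
\int Se\cdot w\lesssim w_R|R|\,\|e\|_{3/2,R}.
\end{equation}
On $2R$, this follows from \eqref{P2} and the $L^{3/2}$ boundedness of $S$. Outside $2R$, it follows from $Se(x)\lesssim r_R\|e\|_1|x-x_R|^{-n-1}$ and $w_{2^iR}\le(3/2)^iw_R$. The constants in these estimates of the cost do not depend on $\eta$.

Let $\beta$ be supported in $Q$ with $|Q|\,\|\nabla\beta\|_{2,Q}=1$, so that $d\beta$ has cost $w_Q$. Applying the multipliers above, with $B=A_Q$, gives forms $\alpha_\nu$ such that
\[
d\beta=\sum_\nu d\alpha_\nu\wedge A_Q^*\omega_\nu .
\]
The multipliers have norm $O(w_Q)$ on $L^2$. Since $\|\beta\|_1\lesssim r_Q$, the kernel estimates give $|\nabla^k\alpha_\nu(x)|\lesssim w_Qr_Q|x-x_Q|^{-n-k}$ outside $2Q$, for $k=0,1$. A dyadic partition of unity thus splits $\alpha_\nu$ into forms $\alpha_{\nu,i}$ supported in $Q_i:=2^iQ$, $i\ge2$, with
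\[
|Q_i|\,\|d\alpha_{\nu,i}\|_{2,Q_i}\lesssim2^{-i}w_Q .
\]
In particular $\|d\alpha_\nu\|_{\Hs^1}\lesssim w_Q$. We have
\begin{equation}\label{approx}
d\beta=\sum_\nu d\alpha_\nu\wedge v_\nu-\sum_{\nu,i}e_{\nu,i},\qquad e_{\nu,i}:=d\alpha_{\nu,i}\wedge(v_\nu-A_Q^*\omega_\nu).
\end{equation}
Each $e_{\nu,i}$ is the exterior derivative of a compactly supported form. So it is closed and has mean zero. Telescoping \eqref{P3} gives
\[
w_{Q_i}\|v_\nu-A_Q^*\omega_\nu\|_{6,Q_i}\lesssim\eta\sum_{k=0}^i\frac{w_{Q_i}}{w_{Q_k}}\lesssim\eta\Big(\frac32\Big)^i .
\]
By \eqref{Se} and H\"older's inequality, the $e_{\nu,i}$ can be decomposed with total cost at most $C\eta\,w_Q\sum_i(3/4)^i$. We fix $\eta$ so that this is at most $w_Q/2$.

By \eqref{good}, $f$ has a decomposition of cost $O(1)$. Apply \eqref{approx} to each of its terms, then to each term of the error, and so on. The cost of the error is halved at each round, so the error tends to $0$ in $\mathcal D'$. For each $\nu$, the forms $d\alpha_\nu$ so obtained add up to a closed form $u_\nu$ with $\|u_\nu\|_{\Hs^1}\lesssim1$. Hence $f=\sum_{\nu\le N_0}u_\nu\wedge v_\nu$. \qed

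\subsection{Proof in the case II: $4M\le N\le\infty$}
Here we have terms to spare, and the issue is uniformity in $N$. Decompose $f$ as in Lemma \ref{atoms}. The \emph{inradius} of a subset of $\Lambda^m$ is the supremum of the radii of the centered balls contained in its symmetric convex hull.

\begin{lem}\label{transfer}
Let $(v_\nu)$ be a family of $N'\le\infty$ closed $m$-forms with $\|v_\nu\|_{BMO^+}\lesssim1$. Let $R_Q$ be the inradius of $\{\av{v_\nu}_Q\}_\nu$. Then $\pi_{N'+M}(f)\lesssim\sum_Qt_Q|Q|/R_Q$.
\end{lem}

\begin{proof}
Write $\beta_Q=\sum_{|J|=m}\beta_{Q,J}\wedge dx_J$ by grouping coefficients, and express each $dx_J$ in terms of the $\av{v_\nu}_Q$. This gives $\beta_Q=\sum_\nu\alpha_{Q,\nu}\wedge\av{v_\nu}_Q$, with $\alpha_{Q,\nu}$ supported in $Q$ and $\sum_\nu\|\nabla\alpha_{Q,\nu}\|_{2,Q}\lesssim t_Q/R_Q$. With $u_\nu:=\sum_Qd\alpha_{Q,\nu}$, we have
\[
\sum_\nu u_\nu\wedge v_\nu-f=e:=\sum_{Q,\nu}d\alpha_{Q,\nu}\wedge(v_\nu-\av{v_\nu}_Q).
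\]
Each term of $e$ is a multiple of a closed $L^{3/2}$ atom. So $\sum\|u_\nu\|_{\Hs^1}$ and $\|e\|_{\Hs^1}$ satisfy the required bound. Finally $e=d\gamma$ with $\gamma=(-\Delta)^{-1}d^*e$, and $\|\nabla\gamma\|_{\Hs^1}\lesssim\|e\|_{\Hs^1}$ by the boundedness of Riesz transforms. Hence $e=\sum_Jd\gamma_J\wedge dx_J$ is a sum of $M$ products.
\end{proof}

We first put in the family the $M$ forms
\[
d(\lambda x_{j_1})\wedge dx_{j_2}\wedge\dots\wedge dx_{j_m}=\lambda\,dx_J+O(1).
\]
For $\lambda_0=\lambda_0(n)$ large, they ensure that $R_Q\gtrsim\av\lambda_Q\gtrsim L_Q$.

For $P\in\mathcal W_j$ and $\omega=\sum\omega_Jdx_J$ with $|\omega|\le1$, let
\[
z_P[\omega]:=\sum_J\omega_J\,d\big(\chi_P\,(x-x_P)_{j_1}\big)\wedge dx_{j_2}\wedge\dots\wedge dx_{j_m}.
\]
This form is closed and bounded. It is supported in $2P$ and equal to $\omega$ on $\frac32P$. Every sum $\sum_j\sum_{P\in\mathcal W_j}z_P[\omega_P]$ has $BMO^+$ norm $O(1)$. Indeed, it is $O(b)$, which settles cubes of side at least $1$ by \eqref{JN}. On a smaller cube $Q$, a level $j\le j(Q)$ has oscillation $O(4^{j-j(Q)})$ by \eqref{rho}, and the other levels add up to $O(b-j(Q))$.

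For $j<j(Q)$, let $P_j\in\mathcal W_j$ contain $x_Q$. By \eqref{rho}, $Q\subset\frac32P_j$ when $K$ is large. We shall complete the family so that
\begin{equation}\label{RQ}
\E\,R_Q^{-1}\lesssim\Big(L_Q+\sqrt{j(Q)\min(j(Q),\log N)}\Big)^{-1}.
\end{equation}
This is enough. By \eqref{JN}, $b\le j(Q)+C$ on half of $E_Q$. So Lemma \ref{atoms} and \eqref{weighted} give $\E\sum t_Q|Q|/R_Q\lesssim1$, and Lemma \ref{transfer} applies to some realization.

If $N=\infty$, add for each $Q$ and $J$ the form $\sum_{j<j(Q)}z_{P_j}[dx_J]$. It equals $j(Q)\,dx_J$ on $Q$, and \eqref{RQ} follows.

If $N<\infty$, let $r\sim\log N$ be the largest integer with $(4M)^r\le N$. Take $\omega_{P,\nu}$ independent and uniform in the unit ball of $\Lambda^m$, and put
\[
z^i_\nu:=\sum_{j\equiv i\ ({\rm mod}\ r)}\ \sum_{P\in\mathcal W_j}z_P[\omega_{P,\nu}],\qquad0\le i<r,\quad1\le\nu\le2M .
\]
Add all the forms $\sum_{i<r}\pm z^i_{\nu(i)}$, up to a global sign. They are bounded in $BMO^+$, and the total number of products is at most $2M+(4M)^r/2\le N$. Moreover $R_Q\ge\sum_iR^i$, where $R^i$ is the inradius of $\{\av{z^i_\nu}_Q\}_\nu$.

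Suppose $j(Q)\ge1$. Let $r':=\min(r,j(Q))$, $D:=j(Q)/r'$ and $i<r'$. The vector $\av{z^i_\nu}_Q$ is the sum of at least $D/2$ of the $\omega_{P_j,\nu}$ and of an independent remainder. By the local limit theorem, its projection on any line has density $O(D^{-1/2})$. Take $M$ of these independent vectors. Each lies within $y\sqrt D$ of the span of the others with probability $O(y)$. The inradius of the $M$ vectors is at least $1/M$ times the least of these distances. As we have two independent groups of $M$ vectors, $\mathbb P(R^i<y\sqrt D)\lesssim y^2$. Hence $\E(1/R^i)\lesssim D^{-1/2}$, and by convexity
\[
\E\,R_Q^{-1}\le(r')^{-2}\sum_{i<r'}\E(1/R^i)\lesssim(r'j(Q))^{-1/2}.
\]
This gives \eqref{RQ} and completes the proof of Theorem \ref{main}. \qed

\section{Optimality}

Let $\varrho$ be a radial mollifier and $v^h:=v*\varrho_h$. Given Cartesian coordinates $(x',x_n)$, write $v^h=v^h_{\rm tan}+dx_n\wedge\gamma$, where $v^h_{\rm tan}$ and $\gamma$ do not contain $dx_n$. Both lower bounds use test functions which mainly see the tangential part.

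\begin{lem}\label{test}
Let $u,v$ be closed forms of complementary degrees with $\|u\|_{\Hs^1},\|v\|_{BMO}\lesssim1$. Let $\psi\in\mathcal C_c^\infty(-1,1)$ and $\zeta\in\mathcal C_c^\infty(\R^{n-1})$, with $|\zeta|\le1$ and $h|\nabla\zeta|\lesssim\varepsilon\le1$. Then $\Theta:=\zeta(x')\psi'(x_n/h)$ satisfies
\[
|\langle u\wedge v,\Theta\rangle|\lesssim\|\psi\|_{\mathcal C^2}\sup_{x'\in\supp\zeta}\big(1+|v^h_{\rm tan}(x',0)|+\varepsilon|v^h(x',0)|\big).
\]
\end{lem}

\begin{proof}
We have
\[
\Theta v=\Theta(v-v^h)+\Theta v^h_{\rm tan}-h\psi(x_n/h)\,d(\zeta\gamma)+d\big(h\psi(x_n/h)\zeta\gamma\big).
\]
The last term pairs to zero with the closed form $u$. Since $|\nabla v^h|\lesssim1/h$, the two middle terms satisfy the required bound in $L^\infty$. The first has $BMO$ norm $O(\|\psi\|_{\mathcal C^2})$. Indeed, on a cube of side $r$, the form $v-v^h$ has mean oscillation $O(1)$ and mean modulus $O(1+\log_+(h/r))$, while $\Theta$ has oscillation $O(\|\psi\|_{\mathcal C^2}\min(1,r/h))$.
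\end{proof}

\subsection{The number of terms}
We prove Theorem \ref{sharp}(i). Take linearly independent radial test functions $\phi_I$, $|I|=\ell+m-1$, supported in the open unit ball, and let $a:=d\sum_I\phi_I\,dx_I$. The functions $\bar\phi_I(t):=\int\phi_I(x',t)\,dx'$ are also independent, as one sees on Fourier transforms. With $k_i:=16^i$, $h_i:=2^{-k_i}$ and $y_i:=(2^{-i},0,\dots,0)$, put
\[
f(x):=\sum_{i\ge1}2^ih_i^{-n}\,a\big((x-y_i)/h_i\big).
\]
Each term is bounded, closed and of mean zero, and $\theta_0(B(y_i,h_i),2^ih_i^{-n})\lesssim2^{-i}$. Since $\theta_0$ is uniformly $A_1$ and has every lower type $p<1$, no further moments are needed in the atomic theorem of \cite{Ky}. So $f\in\Hs_d^{\sqrt{\log}}$.

Suppose that $f=\sum_{\nu\le N}u_\nu\wedge v_\nu$ with $N<N_0$. Fix $i$ and write $h=h_i$. The tuple $\omega_\nu:=v_\nu^h(y_i)$ is not elliptic, so \eqref{ell} fails for some unit $\xi$. By duality in the exterior algebra of $\xi^\perp$, there is a unit form $\tau$ of degree $n-\ell-m$ on $\xi^\perp$ such that $\xi\wedge\omega_\nu\wedge\tau=0$ for all $\nu$. Define $c_I$ by $\xi\wedge dx_I\wedge\tau=c_I\,dx_1\wedge\dots\wedge dx_n$. Then $\sum c_I^2=1$.

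Use coordinates centered at $y_i$ with $dx_n=\xi$. Let $\psi:=\sum c_I\bar\phi_I$. Let $\zeta$ be $1$ for $|x'|\le h$ and $0$ for $|x'|\ge k_ih$, with $\varepsilon=1/k_i$. The support of $\Theta$ meets only the $i$-th term of $f$, so
\[
|\langle f\wedge\tau,\Theta\rangle|=2^i\int(\psi')^2\gtrsim2^i .
\]
The tangential part of $v_\nu^h\wedge\tau$ vanishes at $y_i$. So it is $O(\log k_i)$ on the support of $\zeta$, while $v_\nu^h=O(k_i)$ there. Lemma \ref{test}, applied to $u_\nu$ and $v_\nu\wedge\tau$, gives $2^i\le C\log k_i$ with $C$ independent of $i$. This is false for large $i$. \qed

\subsection{The growth function}

\begin{lem}\label{gauss}
Let $v$ be closed with $\|v\|_{BMO}\le1$. Let $h=2^{-k}$, $k\ge1$, and let $Q'$ be a unit cube of $\R^{n-1}$. For $y>0$,
\[
\big|\{x'\in Q':|(v^h-v^1)_{\rm tan}(x',0)|>y\sqrt k\}\big|\le Ce^{-cy^2}.
\]
\end{lem}

\begin{proof}
The function $\varrho-\varrho_2$ is radial with mean zero, so it equals $\Delta\tilde\varrho$ for a test function $\tilde\varrho$. Thus $v^t-v^{2t}=d\gamma_t$, where $\gamma_t:=-t^2d^*(v*\tilde\varrho_t)$ satisfies $|\nabla^j\gamma_t|\lesssim t^{1-j}$ for $j=0,1,2$. Let $g_i$ be the pull-back of $d\gamma_{2^{-i}}$ to $\{x_n=0\}$. On a cube of side $2^{-j}$, its oscillation is $O(2^{i-j})$, and its mean is $O(2^{j-i})$ by Stokes' formula. So the dyadic martingale on $Q'$ generated by $g:=g_1+\dots+g_k$ has bounded initial value and bounded increments. At time $k$ it differs from $g$ by $O(1)$. We conclude by the Azuma--Hoeffding inequality.
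\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)} and {\rm(iii)}]
We prove \eqref{nec} under a weaker assumption: each $f$ in the unit ball of $\Hs^\wp_d$ is the limit in $\mathcal D'$ of a sequence on which $\pi_N\le B$. This also gives (iii). Indeed, by Baire's theorem, some set $\{\pi_N\le N\}$ with $N$ finite is then dense in an open subset of $\Hs_d^\wp$. Taking differences yields the assumption for $2N$, and $\theta_{2N}$ is comparable to $\theta_0$. Below, constants may depend on $B$ and on the structural constants of $\wp$.

Let $Q=Q'\times Q''$ be a unit cube, $t>0$ and $z:=\wp(Q,t)$. Assume first that $z\ge1$, and take $h=2^{-k}$ with $z<2^k\le2z$. There is a slab $E\subset Q$ of thickness $2h$ in the last variable with $\wp(E,t)\le2hz\le2$. We measure $x_n$ from its middle plane. Let $\chi\in\mathcal C_c^\infty(Q')$ be a standard cutoff, equal to $1$ on three quarters of $Q'$. Let $\psi\ne0$ be the $r$-th derivative of a fixed function in $\mathcal C_c^\infty(-1,1)$, where $r\ge nq/p$ and $p,q$ are the exponents of $\wp$. Put
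\[
f:=t\,d\big(h\chi(x')\psi(x_n/h)\big)\wedge dx_1\wedge\dots\wedge dx_{\ell+m-1}.
\]
We have $|f*\varphi_\tau|\lesssim t\min(\tau/h,(h/\tau)^r)$, and $f*\varphi_\tau$ vanishes at distance greater than $\tau$ from $E$. Hence
\[
Sf\lesssim t\,(1+\dist(\cdot,E)/h)^{-r}\lesssim t\,(\mathcal M\one_E)^{q/p}.
\]
By the weighted maximal theorem, $\int\wp(x,Sf)\,dx\lesssim\wp(E,t)\le2$. So $\|f\|_{\Hs^\wp}\lesssim1$.

Consider a sum $f'=\sum_{\nu\le N}u_\nu\wedge v_\nu$ with $\|v_\nu\|_{BMO^+}\le1$ and $\sum\|u_\nu\|_{\Hs^1}\lesssim1$. On $Q$ we have $|v_\nu^1|\lesssim L_Q$ and $|v^h_\nu-v^1_\nu|\lesssim k$. Note that $\sigma_N(1/h)\sim\min(k,\sqrt{k\log(e+N)})$. By Lemma \ref{gauss} and a union bound, there is $G\subset Q'$ with $|G|\ge3/4$ on which
\begin{equation}\label{tan}
\sup_\nu|(v^h_\nu)_{\rm tan}(x',0)|\lesssim L_Q+\sigma_N(1/h).
\end{equation}
Since $|\nabla v_\nu^h|\lesssim1/h$, this bound persists within distance $2h\sqrt k$ of $G$. Mollify at scale $h\sqrt k$ the indicator of the $h\sqrt k$-neighborhood of $G$, multiply by $\chi$, and call the result $\zeta$. Then $\zeta\ge0$, $\zeta=\chi$ on $G$, and \eqref{tan} holds on $\supp\zeta$.

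Let $\omega:=dx_{\ell+m}\wedge\dots\wedge dx_{n-1}$, with $\omega=1$ if $\ell+m=n$. Lemma \ref{test} with $\varepsilon=k^{-1/2}$ gives
\[
|\langle f'\wedge\omega,\Theta\rangle|\lesssim L_Q+\sigma_N(1/h),\qquad\text{whereas}\qquad|\langle f\wedge\omega,\Theta\rangle|\gtrsim th .
\]
For fixed $E$, the functions $\Theta$ stay in a bounded subset of $\mathcal D$, and a convergent sequence of distributions converges uniformly on such a set. Letting $f'$ tend to $f$, we get
\begin{equation}\label{tz}
t\lesssim z\,(L_Q+\sigma_N(z)).
\end{equation}
This gives \eqref{nec} if $z\le t$. If $z>t$, then \eqref{nec} is trivial.

If $z<1$, let $t'=2^it$ be the first such multiple with $\wp(Q,t')\ge1$. Then $\wp(Q,t')\lesssim1$, so $t'\lesssim L_Q$ by \eqref{tz}. As $\wp$ has upper type $1$, we conclude that $z\gtrsim t/t'\gtrsim\theta_N(Q,t)$.
\end{proof}

\subsection{Forms of top degree and vector fields}
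It remains to check \eqref{table}. When $\ell+m=n$, condition \eqref{ell} says that no $\xi\ne0$ satisfies $\xi\wedge\omega_\nu=0$ for all $\nu$. Equivalently, the Hodge duals of the $\omega_\nu$, which are $\ell$-forms, have no common null vector. For $\ell=1$ they must span $\Lambda^1$. For $m=1$, two independent forms $\omega_\nu$ are necessary and sufficient. For $\ell=2$, a nondegenerate $2$-form exists exactly when $n$ is even, and two forms suffice when $n$ is odd. For $2\le m\le n-3$, the $m$-forms divisible by a $1$-form make up a set of dimension at most $n-1+\binom{n-1}{m-1}<\binom nm$. So a generic $m$-form is elliptic.

The cases $m=1$ and $\ell=1$ read as follows.

\begin{cor}
Let $n\ge2$. Every $f\in\Hs^{\sqrt{\log}}(\R^n)$ has a representation
\[
f=F_1\cdot G_1+F_2\cdot G_2,\qquad\sum_{\nu=1}^2\|F_\nu\|_{\Hs^1}\|G_\nu\|_{BMO^+}\lesssim\|f\|_{\Hs^{\sqrt{\log}}},
\]
with $F_\nu$ divergence-free and $G_\nu$ curl-free. If instead the $F_\nu$ are curl-free and the $G_\nu$ are divergence-free, the same holds with $n$ terms. Neither number of terms can be lowered.
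\end{cor}

\begin{thebibliography}{BFGK}

\bibitem[BFGK]{BFGK} A. Bonami, J. Feuto, S. Grellier and L. D. Ky, \emph{Atomic decomposition and weak factorization in generalized Hardy spaces of closed forms}, arXiv:1601.03856.

\bibitem[BGK]{BGK} A. Bonami, S. Grellier and L. D. Ky, \emph{Paraproducts and products of functions in $BMO(\R^n)$ and $H^1(\R^n)$ through wavelets}, J. Math. Pures Appl. 97 (2012), 230--241.

\bibitem[BIJZ]{BIJZ} A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister, \emph{On the product of functions in $BMO$ and $H^1$}, Ann. Inst. Fourier 57 (2007), 1405--1439.

\bibitem[BK]{BK} A. Bonami and L. D. Ky, \emph{Factorization of some Hardy-type spaces of holomorphic functions}, C. R. Math. Acad. Sci. Paris 352 (2014), 817--821.

\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with $BMO$ on the bidisc}, Ann. of Math. 112 (1980), 179--201.

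\bibitem[CLMS]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem[DO]{DO} A. M. Davie and B. \O ksendal, \emph{Analytic capacity and differentiability properties of finely harmonic functions}, Acta Math. 149 (1982), 127--152.

\bibitem[DM]{DM} L. De Masi and A. Marchese, \emph{Lipschitz solvability of prescribed Jacobian and divergence for singular measures}, arXiv:2603.28912.

\bibitem[DLN]{DLN} J. J. Donaire, J. G. Llorente and A. Nicolau, \emph{Differentiability of functions in the Zygmund class}, arXiv:1012.3545.

\bibitem[HYY]{HYY} S. Hou, D. Yang and S. Yang, \emph{Lusin area function and molecular characterizations of Musielak-Orlicz Hardy spaces and their applications}, Commun. Contemp. Math. 15 (2013), 1350029.

\bibitem[Ky]{Ky} L. D. Ky, \emph{New Hardy spaces of Musielak-Orlicz type and boundedness of sublinear operators}, Integral Equations Operator Theory 78 (2014), 115--150.

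\bibitem[LM]{LM} Z. Lou and A. McIntosh, \emph{Hardy space of exact forms on $\R^N$}, Trans. Amer. Math. Soc. 357 (2005), 1469--1496.

\bibitem[Ma]{Ma} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990), 1--56.

\bibitem[Na]{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[Su]{Su} D. Suragan, \emph{Hardy space functions that are not Jacobians}, arXiv:2612.11999.

\bibitem[Uy]{Uy} N. X. Uy, \emph{Removable sets of analytic functions satisfying a Lipschitz condition}, Ark. Mat. 17 (1979), 19--27.

\end{thebibliography}

\end{document}
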